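\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{paralist}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{observation}[lemma]{Observation}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{On Random Monotone Paths in Small Corank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
  The \emph{Random-Edge} simplex algorithm climbs a simple polytope by
  always following an increasing edge chosen uniformly at random. How long
  does it take on a $d$-polytope with $n=d+k$ facets, if the corank $k$ is
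  fixed? Such a polytope can have $\Theta(n^k)$ vertices.

  For $k=2$ the worst-case expected number of steps is $\Theta(\log^2 n)$
  (G\"artner et al., 2001), and for general $k$ it is $\Omega(\log^k n)$
  (Milatz, 2018). We prove the matching upper bound $O(\log^k n)$ for every
  fixed~$k$, and for all abstract objective functions. In dual form, the
  proof shows that the algorithm ``draw a random constraint, and pivot if it
  is violated'' solves linear programs and LP-type problems of any fixed
  dimension in expected linear time.

  The proof uses a continuous-time model of the walk, an induction on the
  corank, and a random sampling version of the Upper Bound Theorem.
\end{abstract}

\section{Introduction}

The simplex algorithm follows a \emph{monotone path}: an edge-path along
which the objective function strictly increases. In 1965, Klee \cite{Klee}
asked for the largest number $M(d,n)$ of vertices that such a path can have
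on a $d$-polytope with $n$ facets. McMullen's Upper Bound Theorem
\cite{McMullen} bounds the number of \emph{all} vertices by a function
$M_{\rm ubt}(d,n)$. Monotone paths attain this bound if the \emph{corank}
$k=n-d$ is at most~$2$ \cite{GSTVW}, while Pfeifle \& Ziegler \cite{PZ} found
an exception in corank~$3$.

The number $M(d,n)$ describes the simplex algorithm when every choice of a
pivot is made as badly as possible. The most natural way to avoid bad choices
is to leave them to chance. This is the \emph{Random-Edge} rule: from the
current vertex, follow one of the increasing edges, chosen uniformly at
random. Let $R(d,n)$ be the maximal expected number of its steps, taken over
all simple $d$-polytopes with $n$ facets, all linear objective functions in
general position, and all starting vertices. For fixed corank $k$ we have
\[
  R(d,n)\ \le\ M(d,n)\ \le\ M_{\rm ubt}(d,n)\ =\ \Theta(n^k).
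\]
The work of G\"artner, Solymosi, Tschirschnitz, Valtr \& Welzl \cite{GSTVW}
on ``one line and $n$ points'' leads to the following question.
\medskip

\noindent
\textbf{The Random-Edge Problem for Fixed Corank.}
\emph{How large is $R(d,d+k)$ for fixed $k$? \ Is it bounded by a power of
$\log d$?}
\medskip

\noindent
If the corank grows with the dimension, then Random-Edge can be slow.
Superpolynomial lower bounds are due to Matou\v{s}ek \& Szab\'o \cite{MS} for
abstract objective functions, and to Friedmann, Hansen \& Zwick \cite{FHZ}
for linear ones. Upper bounds have been scarce, since the rule has no memory
and no recursive structure. The general bound of G\"artner \& Kaibel
\cite{GK}, which is $13N/\sqrt d$ for a polytope with $N$ vertices, gives
$R(d,n)=O(n^{k-1/2})$ for fixed~$k$. Apart from the elementary case $k=1$,
where the answer is $\Theta(\log n)$, the following is known.
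\begin{compactitem}[~$\bullet$~]
\item
For $k=2$ the answer is $\Theta(\log^2 n)$ \cite{GSTVW}. Milatz
\cite{Milatz1} extended the upper bound to abstract objective functions.
\item
For every fixed $k$ one has $R(n-k,n)=\Omega(\log^k n)$ as $n\to\infty$. This
is due to Tschirschnitz \cite{Tsch} for $k=3$, and to Milatz \cite{Milatz2}
in general.
\end{compactitem}
We know of no earlier polylogarithmic upper bound for any $k\ge3$.

In this paper we solve the problem in all coranks: For every fixed $k$,
\[
  R(d,d+k)\ =\ \Theta(\log^k d).
\]
The lower bound is Milatz's, and our contribution is the upper bound. Its
proof combines the following observations.
\begin{compactitem}[~$\bullet$~]
\item
A vertex is described by its \emph{basis}, the set of the $k$ facets that
miss it. The walk can be run by drawing facets at random, and pivoting
whenever the facet drawn can be left along an increasing edge. We bound the
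number of draws first, and the number of pivots afterwards.
\item
While an element stays in the basis, the walk behaves like one of corank
$k-1$. By induction, the whole basis is therefore soon replaced by freshly
drawn elements.
\item
Once the walk has seen a vertex with few increasing edges, it keeps returning
to vertices with comparably few.
\item
By the Upper Bound Theorem, such vertices are rare. A freshly drawn basis is
unlikely to be any particular one of them, so the walk cannot visit them one
by one: it has to jump over a constant fraction at a time.
\end{compactitem}
Two ingredients are classical. The only property of the objective function
that we need, condition~(b) of Definition~\ref{def:system}, is the one behind
Clarkson's algorithms \cite{ClarksonLV}. The counting argument in
Section~\ref{sec:count} is the sampling method of Clarkson \& Shor
\cite{CS,ClarksonUBT}.

\begin{maintheorem}
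For each $k\ge1$ there are constants $c_k$ and $C_k$ with the following
properties.
\begin{compactdesc}
\item[Polytopes:]
  On every simple $d$-polytope with $n=d+k$ facets, for every abstract
  objective function and every starting vertex, the expected number of steps
  of Random-Edge is at most $C_k(\log_2 2n)^k$.\\
  In particular, $R(d,d+k)=\Theta(\log^k d)$ for fixed $k$.
\item[LP-type problems:]
  Consider an LP-type problem with $n$ constraints and combinatorial
  dimension at most $k$. Start at any basis $B$, draw constraints $h$
  independently and uniformly, and replace $B$ by a basis of $B\cup\{h\}$
  whenever $h$ violates $B$. Then an optimal basis is reached after an
  expected number of at most $c_k n$ draws and at most $C_k(\log_2 2n)^k$
  changes of basis.
\item[Arbitrary distributions:]
  More generally, let the constraints be drawn from any distribution $\mu$,
  and let $0<\eps\le1$. Then a basis whose violators have total probability
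  less than $\eps$ is reached after an expected number of at most $c_k/\eps$
  draws and at most $C_k\bigl(\log_2(2/\eps)\bigr)^k$ changes of basis.
\end{compactdesc}
\end{maintheorem}

\noindent
There are many linear-time algorithms for linear programming with a fixed
number of variables \cite{Megiddo,Seidel,ClarksonLV,MSW}. They rely on
pruning, recursion or reweighting. The second part of the Theorem says that
none of these is needed: it is enough to remember the current basis. For
certain programs in two variables this was shown in \cite{GSTVW}.

\section{The combinatorial model}

We work in a model that contains both polytopes and LP-type problems, and
that is closed under the operation needed for the induction.

\begin{definition}\label{def:system}
  A \emph{pivot system of rank $k$} on a finite set $H$ consists of a family
  $\B$ of subsets of $H$ with at most $k$ elements, called \emph{bases}. Each
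  basis $B$ has a \emph{value} $\varphi(B)\in\R$, a set
  $V(B)\subseteq H\setminus B$ of \emph{violators}, and a \emph{successor}
  $B^h$ for each $h\in V(B)$. These data satisfy three conditions.
  \begin{compactenum}[(a)]
  \item Bases of the same value have the same violators.
  \item If $\varphi(B)<\varphi(B')$, then $B'\cap V(B)\ne\emptyset$.
  \item Either $B^h$ is a basis with $B^h\subseteq B\cup\{h\}$ and
    $\varphi(B^h)>\varphi(B)$, or $B^h$ is the stop symbol $\dagger$.
  \end{compactenum}
  A \emph{position} is a basis or $\dagger$. We put $V(\dagger)=\emptyset$.
\end{definition}

Recall that an \emph{abstract objective function (AOF)} on a simple polytope,
in the sense of Kalai \cite{Kalai}, is an injective real function on the
vertices that has exactly one local maximum on each non-empty face. Every
linear function in general position is an AOF.

\begin{proposition}\label{prop:polytope}
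  An AOF on a simple $d$-polytope $P$ with $d+k$ facets defines a pivot
  system of rank $k$ on the set of facets. Its bases correspond to the
  vertices of $P$, and the pairs $(B,B^h)$ to the increasing edges.
\end{proposition}

\begin{proof}
For a vertex $p$, let $B_p$ be the set of the $k$ facets that do not contain
$p$, and let $\varphi(B_p)$ be the value of the AOF at $p$. For each facet
$h\notin B_p$, exactly one edge $pq$ at $p$ is not contained in $h$, and then
$B_q\subseteq B_p\cup\{h\}$. If this edge is increasing, we put $h$ into
$V(B_p)$ and set $B_p^h=B_q$. Conditions (a) and (c) are clear.

For (b), let $F$ be the intersection of $P$ with all the facets in $V(B_p)$.
This face contains $p$, but none of the increasing edges at $p$. So $p$ is a
local maximum on $F$, and hence it is the highest vertex of $F$. A vertex $q$
that is higher than $p$ therefore misses some facet in $V(B_p)$, which means
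that $B_q\cap V(B_p)\ne\emptyset$.
\end{proof}

An \emph{LP-type problem} \cite{MSW} is given by a map $w$ from the subsets
of a finite set $H$ of constraints to a linearly ordered set. With
$V(F)=\{h:w(F\cup\{h\})>w(F)\}$, one requires for all
$F\subseteq G\subseteq H$ that $w(F)\le w(G)$ (\emph{monotonicity}), and that
$w(F)=w(G)$ implies $V(F)=V(G)$ (\emph{locality}). A \emph{basis of $G$} is a
minimal set $B\subseteq G$ with $w(B)=w(G)$. The \emph{combinatorial
dimension} is the largest size of a basis, and a basis $B$ is \emph{optimal}
if $w(B)=w(H)$. We make no non-degeneracy assumption.

\begin{proposition}\label{prop:lptype}
  For each basis $B$ of an LP-type problem of combinatorial dimension at most
  $k$, and each $h\in V(B)$, choose a basis $B^h$ of $B\cup\{h\}$. With
  suitable values $\varphi$, this is a pivot system of rank $k$. Every basis
  without violators is optimal.
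\end{proposition}

\begin{proof}
Suppose that $G\cap V(B)=\emptyset$. If we add the elements of $G$ to $B$ one
at a time, then by locality neither $w$ nor $V$ changes. Thus
\begin{equation}\label{eq:local}
  w(B\cup G)=w(B)\qquad\text{and}\qquad V(B\cup G)=V(B).
\end{equation}
For $G=H$ this gives the last claim.

Sort the distinct pairs $(w(B),V(B))$ by their first entries, with ties
broken arbitrarily, and let $\varphi(B)$ be the place of $(w(B),V(B))$ in
this list. Then (a) and (c) hold. Now suppose that $\varphi(B)<\varphi(B')$
and $B'\cap V(B)=\emptyset$. By \eqref{eq:local} we have
$w(B)\le w(B')\le w(B\cup B')=w(B)$. So these values agree, and locality
gives $V(B')=V(B\cup B')=V(B)$. Hence $\varphi(B)=\varphi(B')$, a
contradiction.
\end{proof}

\begin{definition}\label{def:walk}
  Let $\mu$ be a probability distribution on $H$. At the arrival times of a
  Poisson process of rate $1$, we \emph{draw} elements of $H$ independently
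  according to $\mu$. The \emph{walk} starts at time $0$ at a given position.
  If it is at $B$ when an element $h\in V(B)$ is drawn, then it \emph{pivots}
  to $B^h$. All other draws have no effect.

  For $\eps>0$, a position $B$ is \emph{$\eps$-good} if $\mu(V(B))<\eps$. We
  write $\sigma_\eps$ for the first time at which the position is
  $\eps$-good.
\end{definition}

In the setting of Proposition~\ref{prop:polytope}, with $\mu$ uniform, the
pivots of the walk are the steps of Random-Edge. Note that $\mu(V(B))$ need
not decrease along the walk: a single pivot can lead from a good position to
one with very many violators.

We will use three facts without further comment. The walk has the strong
Markov property. An element can enter the basis only at a time when it is
drawn. Finally, if $s\le t$ are stopping times of finite expectation and
$Z\subseteq H$, then the expected number of draws from $Z$ during $(s,t]$ is
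$\mu(Z)\,\E(t-s)$; this is Wald's identity.

\begin{lemma}\label{lem:link}
  Let a pivot system of rank $k\ge1$ be given, and let $x\in H$. Then the
  sets $B\setminus\{x\}$, for $x\in B\in\B$, are the bases of a pivot system
  of rank $k-1$, the \emph{link} of $x$. Here $B\setminus\{x\}$ has the value
  and the violators of $B$. Its successor for $h$ is $B^h\setminus\{x\}$ if
  $B^h$ is a basis that contains $x$, and it is $\dagger$ otherwise.
\end{lemma}

\begin{proof}
Conditions (a) and (c) are inherited. So is (b), because $x\in B$ implies
$x\notin V(B)$.
\end{proof}

If both walks use the same draws, then the walk in the link of $x$ follows
the original walk for as long as $x$ stays in the basis. At the moment when
$x$ leaves, it moves to $\dagger$. (When the original walk moves to
$\dagger$, we say that all elements leave.)

\begin{observation}\label{obs:persist}
  Let $Z=V(B_0)$ for some basis $B_0$. Suppose that the walk is at a basis
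  $B$ with $\varphi(B)>\varphi(B_0)$ at time $s$, that it is at a basis $B'$
  at time $t\ge s$, and that no element of $Z$ is drawn during $(s,t]$. Then
  some element of $B$ stays in the basis throughout $[s,t]$.

  Indeed, $B'$ contains an element of $Z$ by condition (b), and this element
  cannot have entered during $(s,t]$.
\end{observation}

\section{One line and \boldmath$n$ points}

For linear objective functions, Welzl's extended Gale diagrams
\cite{Welzl,GSTVW,PZ} turn the model into a picture. The proofs do not depend
on it, but it is a useful example to keep in mind.

Let $H$ be a set of $n$ points in $\R^k$, and let $\ell$ be a vertical line,
all in general position. The bases are the $k$-sets $B\subseteq H$ whose
convex hull meets $\ell$, and $-\varphi(B)$ is the height of the intersection
point. The violators of $B$ are the points below the hyperplane spanned
by~$B$. For such a point $h$, the line $\ell$, traversed downwards, enters
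the simplex $\conv(B\cup\{h\})$ through the facet $\conv(B)$ and leaves it
through another facet, which we take to be $\conv(B^h)$. Condition (b) says
that a simplex with a point below a hyperplane has a vertex below that
hyperplane.

In this picture, the walk repeatedly picks a random point below the current
simplex and pivots it in. Propositions~\ref{prop:time} and~\ref{prop:pivots}
will show that it finds the lowest simplex after $O(n)$ draws and
$O(\log^k n)$ pivots on average.

\section{Counting good bases}\label{sec:count}

In McMullen's form, the Upper Bound Theorem implies that a simple polytope of
corank $k$ has at most $\binom{k+j}{k}$ vertices with at most $j$ increasing
edges. We need a version of this that allows for weights and for degeneracy.

By condition (a), we may speak of the violators $V(v)$ of a value $v$, and of
$u$-good values. For $\theta>0$, let $\pi_\theta(v)$ be the probability that
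the set of elements drawn during a time interval of length $\theta$ contains
some basis of value $v$.

\begin{lemma}\label{lem:count}
  In a pivot system of rank $k$, for all $u>0$ and $\theta\ge1/u$,
  \[
    \sum_{v\ u\text{\rm-good}}\pi_\theta(v)\ \le\ e\,(u\theta)^k .
  \]
\end{lemma}

\begin{proof}
Take the draws in an interval of length $\theta$, and keep each of them
independently with probability $1/(u\theta)$. Let $S$ be the set of elements
that occur in the draws kept. The numbers of kept draws of the elements
$h\in H$ are independent Poisson variables with means $\mu(h)/u$. Let $E_v$
be the event that $S$ contains a basis of value $v$, but no element of
$V(v)$.

If the original draws contain a basis of value $v$, then this is witnessed by
at most $k$ draws. So $S$ contains such a basis with probability at least
$\pi_\theta(v)(u\theta)^{-k}$. If $v$ is $u$-good, then $S$ misses $V(v)$
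with probability $e^{-\mu(V(v))/u}\ge1/e$. These two events are independent,
since all bases of value $v$ are disjoint from $V(v)$. Thus
\[
  \Pr(E_v)\ \ge\ \frac{\pi_\theta(v)}{e\,(u\theta)^k}
  \qquad\text{for every $u$-good value $v$.}
\]
For $v<v'$, every basis of value $v'$ meets $V(v)$, so $E_v$ and $E_{v'}$
exclude each other. Hence $\sum_v\Pr(E_v)\le1$, and the lemma follows.
\end{proof}

\section{Bounding the walk}

We define the constants of the Theorem by $c_0=C_0=1$ and
\begin{equation}\label{eq:constants}
  c_k\ =\ 100\,(8k\,c_{k-1})^{2k+1},
  \qquad
  C_k\ =\ 2(k+1)\,c_k\,C_{k-1}.
\end{equation}

\subsection{The number of draws}

\begin{proposition}\label{prop:time}
  For every pivot system of rank $k$, every distribution $\mu$, every
  starting position and every $\eps>0$, we have
  $\E\,\sigma_\eps\le c_k/\eps$.
\end{proposition}

We prove this by induction on $k$. For $k=0$ the only possible basis is the
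empty set. If it is not $\eps$-good, then the first pivot comes after
expected time at most $1/\eps$, and it leads to $\dagger$.

Now let $k\ge1$, assume the proposition for rank $k-1$, and put
\[
  c\ =\ c_{k-1},\qquad K\ =\ 8kc .
\]
For a walk that starts at a basis $B$, for $x\in B$ and $\delta>0$, let
$\lambda_x(\delta)$ be the first time at which $x$ leaves the basis or the
position is $\delta$-good. This is the time $\sigma_\delta$ for the walk in
the link of $x$. So Lemma~\ref{lem:link} and the induction hypothesis give
$\E\,\lambda_x(\delta)\le c/\delta$. Bounding a maximum by a sum, we get
\begin{equation}\label{eq:life}
  \E\,\max_{x\in B}\lambda_x(\delta)\ \le\ \frac{kc}{\delta}.
\end{equation}
The next lemma is the main step of the paper.

\begin{lemma}\label{lem:halve}
  If the walk starts at a $2\eps$-good position, then
  $\E\,\sigma_\eps\le 50K^{2k+1}/\eps$.
\end{lemma}

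\begin{proof}
We may assume that the walk starts at a basis $B_0$ whose set of violators
$Z=V(B_0)$ satisfies $\eps\le\mu(Z)<2\eps$. The first pivot comes after
expected time at most $1/\eps$. From then on, every basis visited has a value
greater than $\varphi(B_0)$. Thus it meets $Z$, and in particular it is not
empty.

Divide the time after the first pivot into consecutive \emph{rounds} of
length $\theta$, where
\[
  \theta\ =\ K/\eps,\qquad u\ =\ K\eps .
\]
Consider a round that begins before time $\sigma_\eps$, at a basis $B$. We
condition on the past, and measure time from the beginning of the round. Let
$D$ be the set of elements drawn during the round.

\medskip\noindent
\emph{Step 1: The basis is soon renewed.}
Let $t_1=\max_{x\in B}\lambda_x(\eps)$. This is a stopping time, and
$\E\,t_1\le kc/\eps$ by \eqref{eq:life}. Suppose that no $\eps$-good position
is visited during $[0,t_1]$. Then each element of $B$ has left the basis at
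least once by time $t_1$. Consequently, a basis visited at a time $t\ge t_1$
has a value greater than $\varphi(B)$, and all of its elements have been
drawn during $(0,t]$.

\medskip\noindent
\emph{Step 2: The walk soon returns to a $u$-good position.}
Let $t_2$ be the earlier of the following two times: the first time
$t\ge t_1$ at which the position is $u$-good, and the first time $t>t_1$ at
which an element of $Z$ is drawn.

Suppose that $t_1\le t<t_2$. Then all positions during $[t_1,t]$ are bases
that are not $u$-good. By Observation~\ref{obs:persist}, some element of the
basis at time $t_1$ stays in the basis throughout $[t_1,t]$. Therefore
$t_2-t_1$ is at most the quantity $\max_x\lambda_x(u)$ for the walk restarted
at time $t_1$, and \eqref{eq:life} yields
\[
  \E(t_2-t_1)\ \le\ \frac{kc}{u}.
\]
It follows that the probability of a draw from $Z$ during $(t_1,t_2]$ is at
most
\[
  \mu(Z)\,\E(t_2-t_1)\ \le\ 2\eps\cdot\frac{kc}{K\eps}\ =\ \frac14 .
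\]
Moreover, $\E\,t_2\le 2kc/\eps=\theta/4$, so $\Pr(t_2>\theta)\le1/4$. Thus
with probability at least $1/2$ we have $t_2\le\theta$, and the position at
time $t_2$ is $u$-good. Together with Step~1, this shows that with
probability at least $1/2$, during the round the walk visits
\begin{compactenum}[(i)]
\item an $\eps$-good position, or
\item a $u$-good basis $B'\subseteq D$ with $\varphi(B')>\varphi(B)$.
\end{compactenum}

\medskip\noindent
\emph{Step 3: A renewed basis is far ahead.}
For any basis $A$, define
\[
  \Phi(A)\ =\ \sum_{\substack{v\ u\text{-good}\\ v\le\varphi(A)}}
              \pi_\theta(v).
\]
This potential never decreases along the walk. Since $u\theta=K^2$,
Lemma~\ref{lem:count} gives
\begin{equation}\label{eq:potential}
  0\ \le\ \Phi(A)\ \le\ eK^{2k}.
\end{equation}
Let $v_1<v_2<\dots<v_r$ be the $u$-good values greater than $\varphi(B)$, and
let $j\in\{0,1,\dots,r\}$ be maximal such that
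$\pi_\theta(v_1)+\dots+\pi_\theta(v_j)\le1/4$. The set $D$ is independent of
the past, so the probability that it contains a basis with one of the values
$v_1,\dots,v_j$ is at most $1/4$.

Hence with probability at least $\frac12-\frac14=\frac14$, either (i) occurs,
or (ii) occurs with $\varphi(B')=v_i$ for some $i>j$. In the latter case
$\Phi(B')-\Phi(B)>1/4$, by the maximality of $j$. In both cases we call the
round \emph{successful}.

\medskip
Let $m=\lfloor 4eK^{2k}\rfloor+1\le12K^{2k}$. By \eqref{eq:potential}, the
potential cannot increase by more than $1/4$ in each of $m$ different rounds.
So an $\eps$-good position has been visited by the end of the $m$-th
successful round. Every round that begins before $\sigma_\eps$ is successful
with conditional probability at least $1/4$, so the expected number of such
rounds is at most $4m$. We conclude that
\[
  \E\,\sigma_\eps\ \le\ \frac1\eps+48K^{2k}\cdot\frac K\eps
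  \ \le\ \frac{50K^{2k+1}}{\eps}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:time}]
Choose $L$ such that $2^L\eps>1$; then every position is $2^L\eps$-good. For
$i=L-1,\dots,1,0$, apply Lemma~\ref{lem:halve} with $2^i\eps$ in place of
$\eps$ to the walk restarted at time $\sigma_{2^{i+1}\eps}$. This gives
\[
  \E\,\sigma_\eps\ \le\ \sum_{i=0}^{L-1}\frac{50K^{2k+1}}{2^i\eps}
  \ \le\ \frac{100K^{2k+1}}{\eps}\ =\ \frac{c_k}{\eps},
\]
which completes the induction.
\end{proof}

\subsection{The number of pivots}

\begin{proposition}\label{prop:pivots}
  Let $0<\eps\le1$ and $L=\lfloor\log_2(1/\eps)\rfloor+1$. For every pivot
  system of rank $k$, every distribution $\mu$ and every starting position,
  the expected number of pivots during $[0,\sigma_\eps]$ is at most $C_kL^k$.
\end{proposition}

\begin{proof}
For $k=0$ there is at most one pivot. Let $k\ge1$, and assume the claim for
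rank $k-1$. Since $2^L\eps>1$, we have $\sigma_{2^L\eps}=0$. So the interval
$(0,\sigma_\eps]$ is the union of the $L$ \emph{phases}
\[
  (\sigma_{2\delta},\sigma_\delta],
  \qquad \delta=2^{L-1}\eps,\ \dots,\ 2\eps,\ \eps .
\]
Fix one of them, and condition on the past up to time $\sigma_{2\delta}$. If
the phase is not empty, then it starts at a basis $B_0$ whose set of
violators $Z=V(B_0)$ has $\mu(Z)<2\delta$. By Proposition~\ref{prop:time},
the phase has expected length at most $c_k/\delta$. Hence the expected number
of draws from $Z$ during the phase is at most $2c_k$.

The first draw from $Z$ in the phase causes the first pivot of the phase.
Thus every pivot of the phase either is caused by a draw from $Z$, or lies in
the \emph{stretch} that follows such a draw. Here a stretch lasts until just
before the next draw from $Z$, or until the end of the phase if that comes
first.

Consider a stretch that begins at a basis $B$; then
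$\varphi(B)>\varphi(B_0)$. Suppose that the stretch contains a pivot, and
apply Observation~\ref{obs:persist} to a time just before its last pivot. We
find an element $x\in B$ that stays in the basis until this last pivot.
Moreover, no $\eps$-good position occurs before this pivot, because
$\eps\le\delta$. So all pivots of the stretch are pivots of the walk in the
link of $x$, made no later than the time $\sigma_\eps$ of that walk.

We sum over the at most $k$ possible elements $x$ and use the induction
hypothesis. Conditionally on the past up to its beginning, a stretch
therefore contains an expected number of at most $kC_{k-1}L^{k-1}$ pivots.
Whether a draw belongs to the phase is known at the time of the draw. So the
expected number of pivots in the phase is at most
\[
  2c_k\bigl(1+kC_{k-1}L^{k-1}\bigr)
  \ \le\ 2(k+1)\,c_k\,C_{k-1}L^{k-1}\ =\ C_kL^{k-1}.
\]
Summing over the $L$ phases proves the claim.
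\end{proof}

\begin{proof}[Proof of the Theorem]
The expected number of draws up to time $\sigma_\eps$ equals
$\E\,\sigma_\eps$, and $L\le\log_2(2/\eps)$. So the statement on arbitrary
distributions follows from Propositions~\ref{prop:lptype}, \ref{prop:time}
and~\ref{prop:pivots}.

If $\mu$ is uniform on $n$ elements and $\eps=1/n$, then the $\eps$-good
positions are exactly those without violators. This gives the statement on
LP-type problems. With Proposition~\ref{prop:polytope} in place of
Proposition~\ref{prop:lptype}, it gives the upper bound for polytopes. The
matching lower bound $R(n-k,n)=\Omega(\log^kn)$ is the theorem of Milatz
\cite{Milatz2}.
\end{proof}

\begin{remark}
  To recognize an optimal basis, the algorithm for LP-type problems may scan
  all constraints after every $n$ draws. The expected number of violation
  tests is then at most $2(c_k+1)n$.
\end{remark}

\begin{remark}
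  The bound on the number of steps holds for every starting vertex. So by
  repeated use of Markov's inequality, the probability that Random-Edge needs
  more than $j\lceil 2C_k(\log_22n)^k\rceil$ steps is at most $2^{-j}$.
\end{remark}

\section{Some problems}

The exponent of the logarithm in the Theorem is best possible, but our
constants are large. Dividing the recursion
$\ln c_k=(2k+1)\ln(8kc_{k-1})+\ln100$ by $(2k+1)!!=1\cdot3\cdots(2k+1)$ shows
that $\ln c_k$ is $O\bigl((2k+1)!!\bigr)$, and by \eqref{eq:constants} so is
$\ln C_k$. For every fixed $\eta>0$ we thus obtain
\[
  R(n-k,n)\ =\ n^{o(1)}
  \qquad\text{for}\quad
  k\ \le\ (1-\eta)\,\frac{\ln\ln n}{\ln\ln\ln n}.
\]
The following questions remain.
\begin{compactitem}[~$\bullet$~]
\item
How fast may the corank grow before $R(n-k,n)$ becomes a power of $n$? Can
$c_k$ be chosen singly exponential in $k$?
\item
Does $R(d,d+k)/\ln^kd$ converge for fixed $k$? Linear and abstract objective
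functions give the same order of growth, although not every AOF comes from a
linear function. Do they give the same leading constant?
\end{compactitem}

\end{document}
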